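\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}

\title{An asymptotically optimal bound on the inclusion chromatic index, uniform in the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge colouring is inclusion-free if no vertex has its set of incident colours contained in that of a neighbour. Let $\chi'_\subset(G)$ be the least number of colours in such a colouring of a graph $G$ with minimum degree $\delta\geq 2$ and maximum degree $\Delta$. Kwa\'sny and Przyby{\l}o conjectured that the value $\lceil(1+\frac{1}{\delta-1})\Delta\rceil$, attained by complete bipartite graphs, is essentially the largest possible. They proved the bound $(1+\frac4\delta+o(1))\Delta$ for fixed $\delta$. We show that
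$$\chi'_\subset(G)\leq \Big(1+\frac{1}{\delta-1}\Big)\Delta+O\Big(1+\frac{\Delta}{\delta^2}\Big)$$
for all $\Delta\geq\delta\geq2$, with an absolute implied constant. Thus the conjecture holds up to an additive constant whenever $\delta\geq\sqrt\Delta$, and there is a constant $C$ such that $\Delta+\frac{\Delta}{\delta-C}+C$ colours suffice for every graph with $\delta>C$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Given an edge colouring of $G=(V,E)$, the \emph{palette} $S(v)$ of a vertex $v$ is the set of colours of the edges incident with $v$. We say that $v$ \emph{sees} these colours and \emph{misses} the others. A proper edge colouring is \emph{inclusion-free} if
$$S(v)\not\subseteq S(u)\quad\text{and}\quad S(u)\not\subseteq S(v)\qquad\text{for every } uv\in E.$$
A vertex of degree one rules out such a colouring, so we assume that the minimum degree $\delta$ of $G$ is at least $2$, and we write $\Delta$ for the maximum degree. The \emph{inclusion chromatic index} $\chi'_\subset(G)$ is the smallest number of colours in an inclusion-free colouring. Kwa\'sny and Przyby{\l}o~\cite{KP} investigated it following a question of Simonyi. It is also known as the strict neighbour-distinguishing index, and has been studied for special classes such as subcubic and $(3,\Delta)$-bipartite graphs~\cite{ChenLi,ChenLiZhou,Gu}.

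If adjacent vertices are only required to have different palettes, we obtain the \emph{adjacent vertex distinguishing index} $\chi'_a(G)$, which coincides with $\chi'_\subset(G)$ on regular graphs. Zhang, Liu and Wang~\cite{Zhang} conjectured that $\chi'_a(G)\leq\Delta+2$ for connected graphs other than $K_2$ and $C_5$. For large $\Delta$, Hatami~\cite{Hatami} proved the bound $\Delta+300$, and Joret and Lochet~\cite{Joret} lowered it to $\Delta+19$. Both proofs make each vertex of large degree miss a few random colours. This alone does not prevent inclusions. If $v$ sees half of all colours, then a bounded number of random colours avoid $S(v)$ with constant probability, and $v$ has many neighbours.

In fact $\chi'_\subset(G)-\Delta$ is unbounded. It was shown in~\cite{KP} that it equals $\lceil\frac{\Delta}{\delta-1}\rceil$ for complete bipartite graphs, and it was conjectured there that these are essentially the worst case. The same paper gives the upper bounds $\chi'_\subset(G)\leq 3\Delta-1$ and, for each fixed $\delta$,
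$$\chi'_\subset(G)\leq\Big(1+\frac4\delta\Big)\Delta+O(\Delta^{2/3}\log^4\Delta).$$
We know of no better published bounds for general graphs.

We prove that $\chi'_\subset(G)-\Delta\leq\frac{\Delta}{\delta-1}+O(1+\Delta/\delta^2)$ with no assumption relating $\delta$ to $\Delta$. The leading term is optimal, and for $\delta\geq\sqrt\Delta$ the whole error is an absolute constant. In that range the result does for the conjecture from~\cite{KP} what Hatami's theorem did for the conjecture from~\cite{Zhang}. Section~\ref{SecBip} describes the extremal graphs and the colouring of them that we imitate. Section~\ref{SecMain} contains the statements and tools. Vertices of degree linear in $\Delta$ are treated in Section~\ref{SecLarge}, and the proof is completed in Section~\ref{SecProof}.

\section{Complete Bipartite Graphs}\label{SecBip}

Our upper bound is to be compared with the following value.

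\begin{proposition}[\cite{KP}]\label{PropBip}
If $2\leq\delta\leq\Delta$, then $\chi'_\subset(K_{\Delta,\delta})=\Delta+\lceil\frac{\Delta}{\delta-1}\rceil$.
\end{proposition}

When $\Delta=k(\delta-1)$, an optimal colouring can be described as follows. Divide the $\Delta$ vertices of degree $\delta$ into classes $X_1,\ldots,X_k$ of size $\delta-1$. The edges incident with $X_j$ form a copy of $K_{\delta-1,\delta}$, which we colour properly with its own \emph{block} of $\delta$ colours. A vertex of $X_j$ then sees the whole $j$-th block, while each of its neighbours misses one colour of this block. Each block thus costs one colour beyond $\Delta$.

We shall reproduce this pattern in an arbitrary graph, using about $\Delta/\delta$ blocks. The main obstacle is that the classes $X_j$ cannot in general split all neighbourhoods evenly. A random partition has errors of order at least $\sqrt\delta$, whereas we can afford only $O(1)$. We therefore use blocks of size about $\delta/100$, so that a vertex can choose which of its edges carry its block. It then suffices that the partition is even \emph{on average} over the neighbours of each vertex, and this holds for a partition minimizing a suitable quadratic function. This is the content of Claim~\ref{ClStars}, the central step of the proof.

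\section{Conjecture and Main Result}\label{SecMain}

\begin{conjecture}[Kwa\'sny, Przyby{\l}o~\cite{KP}]\label{Conj}
Every connected graph $G\neq C_5$ with $\delta\geq2$ satisfies $\chi'_\subset(G)\leq\lceil(1+\frac1{\delta-1})\Delta\rceil$.
\end{conjecture}

For $\delta=2$ further exceptions have to be admitted, as $K_{2,3}$ with one edge subdivided needs $7$ colours~\cite{ChenLi,Gu}. They play no role in our main result.

\begin{theorem}\label{ThMain}
There is an absolute constant $C$ such that every graph $G$ with minimum degree $\delta\geq2$ and maximum degree $\Delta$ satisfies
$$\chi'_\subset(G)\leq\Big(1+\frac1{\delta-1}\Big)\Delta+C\Big(1+\frac{\Delta}{\delta^2}\Big).$$
\end{theorem}

The next two statements follow at once, the second because $\frac1{\delta-C}-\frac1{\delta-1}\geq\frac{C-1}{\delta^2}$ for $\delta>C\geq1$.

\begin{corollary}
Conjecture~\ref{Conj} holds up to an absolute additive constant for all graphs with $\delta\geq\sqrt\Delta$.
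\end{corollary}

\begin{corollary}
There is an absolute constant $C$ such that $\chi'_\subset(G)\leq(1+\frac1{\delta-C})\Delta+C$ for every graph with $\delta>C$.
\end{corollary}

Together with Proposition~\ref{PropBip}, the theorem also shows that a minimum degree condition guarantees $\chi'_\subset(G)=\Delta+O(1)$ exactly when it forces $\delta=\Omega(\Delta)$. We do not prove the exact form of Conjecture~\ref{Conj}. Our constants are large, and for small $\delta$ the bounds of~\cite{KP} remain better.

We use four known results.

\begin{theorem}[\cite{KP}]\label{Th3Delta}
If $\delta\geq2$, then $\chi'_\subset(G)\leq3\Delta-1$.
\end{theorem}

\begin{theorem}[\textbf{Vizing}~\cite{Vizing}, \textbf{Fournier}~\cite{Fournier}]\label{ThVizing}
A graph with maximum degree at most $p$ has a proper edge colouring with $p+1$ colours. If its vertices of degree $p$ are pairwise non-adjacent, then $p$ colours suffice.
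\end{theorem}

\begin{theorem}[\textbf{Beck--Fiala}~\cite{BeckFiala}]\label{ThBF}
Let $w_1,\ldots,w_n$ be real vectors with $\|w_i\|_1\leq1$, and let $y_1,\ldots,y_n\in[0,1]$. Then there are $x_1,\ldots,x_n\in\{0,1\}$ with $\|\sum_i(x_i-y_i)w_i\|_\infty\leq1$.
\end{theorem}

The usual proof gives this vector form. Start with $x=y$, and call a coordinate active if the absolute values of its entries in the vectors $w_i$ with $0<x_i<1$ sum to more than $1$. There are fewer active coordinates than fractional $x_i$. Hence we can move the fractional $x_i$, keeping the active coordinates of $\sum_ix_iw_i$ fixed, until one of them becomes integral, and repeat. Once inactive, a coordinate changes by at most $1$.

\begin{theorem}[\textbf{The Local Lemma}]\label{ThLLL}
Consider finitely many events, each determined by at most $t$ members of a family of independent random variables. Suppose that for every variable the probabilities of the events involving it sum to at most $\frac1{4t}$. Then with positive probability none of the events occurs.
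\end{theorem}

This is the general Local Lemma~\cite{AlonSpencer} with weight $2\,\mathbf{Pr}(A)$ given to each event $A$.

We also need two standard facts on dividing edges evenly, in the spirit of Petersen's $2$-factor theorem and the equitable colourings of de Werra~\cite{deWerra}. For a set $F$ of edges, $d_F(v)$ is the number of its edges incident with $v$. An orientation is \emph{balanced} if the in-degree and out-degree of every vertex differ by at most one. Every graph has such an orientation.

\begin{lemma}\label{LemRound}
Let the edges of a bipartite graph have weights in $[0,1]$, and let the edges at each vertex be partitioned into groups. Then there is an edge set $F$ with the following property. If $A$ is a group, or the set of all edges at a vertex, then $|A\cap F|$ is the total weight of $A$ rounded up or down.
\end{lemma}

\begin{pf}
Form a network whose consecutive layers are a source, the vertices of one side, their groups, the groups of the other side, the vertices of that side, and a sink. Each edge of the graph becomes an arc between the two groups containing it. The weights define a flow. By the integrality theorem for flows, there is an integral flow whose value on each arc is the original value rounded up or down. $\Box$
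\end{pf}

\begin{lemma}\label{LemSplit}
Let $H$ be a graph with maximum degree at most $2D$. Attach pendant \emph{dummy} edges so that each vertex of $H$ has degree $2D$, and let the $2D$ edges at each vertex of $H$ be partitioned into groups. If $k,r$ are positive integers with $kr\leq D$, then there are disjoint edge sets $J_1,\ldots,J_k$, with union $J$, such that $d_{J_j}(v)=2r$ for all $j$ and all $v\in V(H)$, and every group $A$ satisfies
$$\Big||A\cap J|-\frac{kr}{D}|A|\Big|\leq2\qquad\text{and}\qquad\Big||A\cap J_j|-\frac rD|A|\Big|\leq4\quad\text{for all }j.$$
\end{lemma}

\begin{pf}
Take a balanced orientation and split each vertex into an in-copy and an out-copy. We get a bipartite graph in which both copies of each vertex of $H$ have degree $D$, and every group is divided into two parts. We use these parts as the groups in Lemma~\ref{LemRound}. With all weights equal to $kr/D$, that lemma gives a set $J$ which has $kr$ edges at each of these copies and meets each part $A'$ in $\frac{kr}D|A'|$ edges, up to an error of $1$.

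Now extract $J_1,J_2,\ldots,J_k$ from $J$ in turn, applying the lemma to the remaining edges with weights $\frac1k,\frac1{k-1},\ldots,1$. If a copy or a part has $x$ edges in $J$, then by induction it has $\lfloor x/k\rfloor$ or $\lceil x/k\rceil$ edges in every $J_j$. Adding the errors of the two parts of a group gives the result. $\Box$
\end{pf}

Edges which are not dummy will be called \emph{real}.

\section{Bound for Large Degrees}\label{SecLarge}

In this section we show that a constant number of extra colours suffices for vertices of linear degree. The pairs to be distinguished are given by a separate graph $Q$, because the result will be applied to a subgraph of $G$.

\begin{theorem}\label{ThLarge}
For every $\varepsilon\in(0,1]$ there are constants $C_\varepsilon$ and $N_\varepsilon$ such that the following holds for all integers $N\geq N_\varepsilon$. Let $R$ be a graph with $\Delta(R)\leq N$, let $B$ be a set of vertices of degree at least $\varepsilon N$ in $R$, and let $Q$ be a graph on $B$ with $\Delta(Q)\leq2N$. Then $R$ has a proper edge colouring with $N+C_\varepsilon$ colours such that $S(v)\not\subseteq S(u)$ for every ordered pair $(v,u)$ of vertices adjacent in $Q$.
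\end{theorem}

\begin{pf}
Set $m=\lceil144/\varepsilon^2\rceil$, $r=\lfloor\sqrt N\rfloor$ and $D=\lceil N/2\rceil$, and let $N$ be large in terms of $\varepsilon$.

\medskip
\emph{Step 1.} We decompose $R$ into spanning subgraphs $R_0,R_1,\ldots,R_m$ such that
\begin{equation}\label{EqUpper}
\Delta(R_0)\leq N+1-2rm,\qquad \Delta(R_j)\leq2r+4m+3\quad(1\leq j\leq m),
\end{equation}
and every $v\in B$ has an index $j(v)\geq1$ with
\begin{equation}\label{EqLower}
d_{R_{j(v)}}(v)\geq2r-3N^{1/4}.
\end{equation}

Let $X=\{v\in B:d_R(v)\leq N-N^{3/4}\}$, and let $n(u)$ be the number of neighbours of a vertex $u$ in $X$. For a partition $X=X_1\cup\dots\cup X_m$, let $n_j(u)$ be the number of those in $X_j$. Choose the partition minimizing $\sum_{u:\,n(u)>0}\frac1{n(u)}\sum_j\binom{n_j(u)}2$. Moving $v\in X_j$ to another class does not decrease this sum. Averaging over the $m$ classes gives
$$\sum_{u\in N_R(v)}\frac{n_j(u)-1}{n(u)}\leq\frac1m\sum_{u\in N_R(v)}\frac{n(u)-1}{n(u)}\leq\frac{\varepsilon^2N}{144}.$$
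Hence all but at most $\varepsilon N/12$ neighbours $u$ of $v$ satisfy
\begin{equation}\label{EqGood}
n_j(u)\leq\frac{\varepsilon}{12}\,n(u)+1.
\end{equation}

Apply Lemma~\ref{LemSplit} to $R$ with $k=m$. The groups at a vertex are its edges to each of $X_1,\ldots,X_m$, its other real edges, and its dummy edges. Fix also a balanced orientation of $R$. Call an edge directed from $v\in X_j$ to $u$ \emph{good} if it lies outside $J$ and (\ref{EqGood}) holds. At least $\varepsilon N/2-1-\varepsilon N/12-2rm\geq\varepsilon N/3$ good edges leave each $v\in X$.

Fix $j$. For $v\in X_j$, let $t_v\leq2r$ be the number of dummy edges of $J_j$ at $v$, and spread weight $t_v$ equally over the good edges leaving $v$. Each weight is at most $6r/(\varepsilon N)\leq1$. Apply Lemma~\ref{LemRound} to the bipartite graph these edges form between $X_j$ and a copy of $V(R)$. It selects $t_v$ good edges leaving each $v\in X_j$. Let $g(u)$ be the number of selected edges entering $u$. If $g(u)>0$, then (\ref{EqGood}) holds, so
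$$g(u)\leq\frac{6r}{\varepsilon N}\,n_j(u)+1\leq\frac{r\,n(u)}{2N}+2,$$
and the number of edges of $J_j$ joining $u$ to $X\setminus X_j$ is at least
$$\frac rD\big(n(u)-n_j(u)\big)-4m\geq\frac{r\,n(u)}{2N}-4m-1\geq g(u)-4m-3.$$
Let $u$ mark $g(u)$ of these edges, or all of them if there are fewer. Let $R_j$ consist of the selected edges and the unmarked real edges of $J_j$. Then $\Delta(R_j)\leq2r+4m+3$.

A vertex $u\notin X\setminus X_j$ is incident only with those marked edges which it marked itself, and there are at most $g(u)$ of them. Therefore $d_{R_j}(u)\geq2r$ for $u\in X_j$, while for $u\notin X$ the degree $d_{R_j}(u)$ is at least the number of real edges of $J_j$ at $u$.

The graphs $R_1,\ldots,R_m$ are edge-disjoint, since selected edges lie outside $J$ and their tails determine $j$. Let $R_0$ consist of the remaining edges of $R$. In $R_0$, a vertex outside $X$ has degree at most $2D-2rm$, and a vertex of $X$ has degree at most $N-N^{3/4}$. This proves (\ref{EqUpper}). For $v\in X_j$ put $j(v)=j$. A vertex $v\in B\setminus X$ has at most $N^{3/4}+1$ dummy edges, of which at most $\frac rD(N^{3/4}+1)+4\leq3N^{1/4}$ lie in $J_1$, so we may put $j(v)=1$. This proves (\ref{EqLower}).

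\medskip
\emph{Step 2.} Fix $j\geq1$ and put $p=2r+4m+4$. Call an ordered pair $(v,u)$ \emph{relevant} if $vu\in E(Q)$ and $j(v)=j$. We colour $R_j$ properly with $p+145$ colours so that, for each relevant pair, $v$ sees a colour which $u$ misses. Following Hatami~\cite{Hatami}, we do so by recolouring a random subgraph of bounded degree.

Start with any proper colouring of $R_j$ with $p$ colours, and let $h=4N^{1/4}$. By (\ref{EqLower}), a vertex $v$ with $j(v)=j$ misses at most $h$ colours. Call a vertex \emph{saturated} if it misses at most $2h$ colours. Divide the colours into sets $P_1,\ldots,P_{12}$ of sizes as equal as possible. Then $|P_i|\leq r/5$, and a saturated vertex sees at least $r/10$ colours of each $P_i$. For each $i$, let every saturated vertex \emph{pick} one of its edges with colour in $P_i$, uniformly and independently. These picks are our random variables, and each outcome has probability at most $10/r$. We define bad events of two kinds.

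An event of the first kind is given by a vertex $w$, an index $i$, and $12$ edges at $w$ with colours in $P_i$. It states that each of these edges is picked by its end other than $w$. The events of this kind involving a given variable have total probability at most
$$\frac r5\cdot\frac{(r/5)^{11}}{11!}\cdot\Big(\frac{10}r\Big)^{12}=\frac{2^{12}}{11!}<\frac1{1000}.$$

Now let $(v,u)$ be a relevant pair with $u$ saturated. An \emph{$i$-failure} of this pair is any of the following events, where $e$ is a given edge at $u$ with colour $\alpha\in P_i$:
\begin{itemize}
\item $u$ picks $e$, in the case that $v$ misses $\alpha$ or $e=uv$;
\item $u$ picks $e$ and a given end of $e'$ picks $e'$, in the case that $v$ has an edge $e'\neq e$ of colour $\alpha$.
\end{itemize}
In the second case $e$ and $e'$ are disjoint, so the two picks are independent. The probabilities of all $i$-failures of the pair thus sum to at most
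$$(h+1)\frac{10}r+2\cdot\frac r5\Big(\frac{10}r\Big)^2=O(N^{-1/4}).$$
An event of the second kind is the intersection of twelve events, one $i$-failure of $(v,u)$ for each $i$. It involves at most $24$ variables. Different indices $i$ use different variables, so the events of the second kind for one pair have total probability $O(N^{-3})$. They involve only picks of $u$, of $v$, and of neighbours of $v$ in $R_j$. Hence a given variable is involved for only $O(N^{3/2})$ pairs.

For each variable, the bad events involving it therefore have total probability at most $\frac1{1000}+O(N^{-3/2})\leq\frac1{96}$. By Theorem~\ref{ThLLL} we can avoid them all. The picked edges then form a graph with maximum degree at most $12(1+11)=144$. Recolour it properly with $145$ new colours.

Consider a relevant pair $(v,u)$. If $u$ is saturated, then for some $i$ no $i$-failure occurs. The original colour of the $i$-th pick of $u$ is then still seen by $v$, but no longer by $u$. If $u$ is not saturated, it misses more than $2h$ of the original colours, while $v$ misses at most $h+144<2h$ of them. In both cases $v$ sees a colour which $u$ misses.

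\medskip
Finally, colour $R_0$ by Theorem~\ref{ThVizing}, and use disjoint sets of colours for $R_0,\ldots,R_m$. The total number of colours is at most $N+2-2rm+m(p+145)=N+2+m(4m+149)$. $\Box$
\end{pf}

\section{Proof of Theorem~\ref{ThMain}}\label{SecProof}

Let $K$ be a sufficiently large absolute constant. If $\delta<K$, the result follows from Theorem~\ref{Th3Delta}, since $3\Delta\leq3K^2\Delta/\delta^2$. If $\Delta<K\delta$, it follows from Theorem~\ref{ThLarge} with $R=Q=G$, $N=\Delta$ and $\varepsilon=1/K$, or from Theorem~\ref{Th3Delta} when $\Delta<N_{1/K}$. So assume that
$$\delta\geq K\qquad\text{and}\qquad\Delta\geq K\delta.$$
The numerical inequalities below hold once $K$ is large enough. Set
$$\varepsilon=10^{-4},\qquad D=\Big\lceil\frac\Delta2\Big\rceil,\qquad r=\Big\lfloor\frac\delta{200}\Big\rfloor,\qquad b=2r+1,\qquad\rho=\frac rD,$$
$$k_0=\Big\lceil\frac{\Delta}{\delta-110}\Big\rceil,\qquad k=k_0+7,\qquad\theta=k\rho,\qquad\tau=2000\Big(1+\frac\Delta{\delta^2}\Big).$$
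We shall use $k$ blocks of $b$ colours each. Note that $\delta/101\leq2r\leq\delta/100$ and $\Delta/\delta\leq k_0\leq k\leq2\Delta/\delta$, so $\theta\leq1/50$. Moreover,
\begin{equation}\label{Eqk}
k_0\rho\geq\frac{\Delta}{\delta-110}\cdot\frac{b-1}{\Delta+1}\geq\frac{b\,(1-102/\delta)}{\delta-110}\geq\frac b{\delta-6}.
\end{equation}

Let
$$L=\{v\in V:d(v)\leq\varepsilon\Delta\},\qquad B=V\setminus L,$$
where $d(v)$ is the degree in $G$. For any vertex $v$, let $\ell(v)$ be the number of its neighbours in $L$.

Apply Lemma~\ref{LemSplit} to $G-E(G[L])$. The groups at a vertex are its edges to $L$, its edges to $B$, and its dummy edges. The resulting set $J_j$ is a first approximation to the set of edges coloured by the $j$-th block. Let $I_j$ consist of the edges of $J_j$ between $L$ and $B$. Then
\begin{equation}\label{EqI}
d_{I_j}(u)\geq\rho\ell(u)-4\quad(u\in B),\qquad d_{I_j}(v)\leq\rho\varepsilon\Delta+4\leq\varepsilon\delta+4\quad(v\in L).
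\end{equation}

We next give the vertices of $L$ disjoint sets of edges outside $J$. Every edge between $L$ and $B$ which is not in $J$ becomes an \emph{arc} of weight $1$, directed towards $B$. Take a balanced orientation of $G[L]$. Among the edges leaving $v$ in it, declare $\lfloor\ell(v)/4\rfloor$ to be \emph{arcs} of weight $4$, and another $\lfloor\ell(v)/4\rfloor$ to be \emph{witnesses} of $v$. The total weight $W(v)$ of the arcs leaving $v\in L$ satisfies
$$d(v)\geq W(v)\geq(1-\theta)\big(d(v)-\ell(v)\big)-2+\ell(v)-3\geq(1-\theta)(\delta-6)\geq0.8\,\delta.$$
Let $\pi(v,u)$ be the weight of the arc from $v$ to $u$ divided by $W(v)$, or $0$ if there is no such arc. Thus $\sum_u\pi(v,u)=1$ and $\pi(v,u)\leq5/\delta$. Put $P(u)=\sum_{v\in L}\pi(v,u)$. Then $P(u)\leq5\Delta/\delta$ for every $u$, and by (\ref{Eqk}),
\begin{equation}\label{EqP}
bP(u)\leq b\,\frac{(1-\theta)\ell(u)+2}{(1-\theta)(\delta-6)}\leq k_0\rho\ell(u)+1\qquad(u\in B).
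\end{equation}

Think of each $v\in L$ as requesting $b$ arcs, distributed according to $\pi$. By (\ref{EqI}) and (\ref{EqP}), the requests at $u\in B$ nearly fit into the room available in the blocks. We remove the small excess by setting aside a set $Z\subseteq L$, to be handled with $O(\tau)$ separate colours.

\begin{claim}\label{ClReserve}
There are a partition $L=X\cup Z$ and numbers $a(v,u)\in[0,\frac12]$ for $v\in X$, $u\in V$, non-zero only on arcs, with the following properties, where $T(u)=\sum_{v\in X}a(v,u)$.
\begin{enumerate}[(i)]
\item $\sum_ua(v,u)=b$ for every $v\in X$.
\item If $v\in X$ and $\ell(v)\geq8$, then $\sum_{u\in L}a(v,u)\geq4\ell(v)/k_0$.
\item If $u\in B$, then $T(u)=0$ or $T(u)/k_0\leq\rho\ell(u)-7$.
\item One can choose two arcs leaving each $v\in Z$ so that at most $4\tau+5$ chosen arcs enter any vertex.
\end{enumerate}
\end{claim}

\begin{pf}
For $u\in L$ let $\lambda(u)=10/\delta$. For $u\in B$ let $\lambda(u)=1$ if $P(u)\leq\tau$, and $\lambda(u)=\tau/P(u)$ otherwise. As $P(u)\leq5\Delta/\delta$, every vertex satisfies
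$$10/\delta\leq\lambda(u)\leq1\qquad\text{and}\qquad\lambda(u)P(u)\leq\tau.$$
For $v\in L$ let $y_v=\sum_u\pi(v,u)\lambda(u)\in[10/\delta,1]$, and define
$$a'(v,u)=\frac{2\pi(v,u)\lambda(u)}{y_v},\qquad a(v,u)=\frac{b\,\pi(v,u)(1-\lambda(u))}{1-y_v},$$
the latter only if $y_v\leq\frac12$. Summed over $u$, these numbers give $2$ and $b$ respectively. Also $a'(v,u)\leq1$ and $a(v,u)\leq10b/\delta\leq\frac12$.

For each $v$ with $y_v\leq\frac12$, form the vector $w_v=\big(\frac1{2b}a(v,\cdot),\frac14a'(v,\cdot)\big)$, which has $\|w_v\|_1=1$. Theorem~\ref{ThBF} rounds these $y_v$ to values $x_v\in\{0,1\}$. Let $X$ consist of the vertices with $y_v\leq\frac12$ and $x_v=0$, and let $Z=L\setminus X$. Then (i) holds. If $v\in X$ and $\ell(v)\geq8$, then
$$\sum_{u\in L}a(v,u)\geq b\Big(1-\frac{10}\delta\Big)\frac{\ell(v)-3}{d(v)}\geq\frac{b\,\ell(v)}{2\varepsilon\Delta}\geq\frac{\delta\,\ell(v)}{202\,\varepsilon\Delta}\geq\frac{4\ell(v)}{k_0},$$
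which is (ii).

Let $u\in B$. If $\lambda(u)=1$, then $T(u)=0$. Otherwise the choice of the $x_v$ and (\ref{EqP}) give
$$T(u)\leq b(1-\lambda(u))P(u)+2b\leq k_0\rho\ell(u)+1-b(\tau-2).$$
Since $b(\tau-2)\geq1+14\Delta/\delta\geq1+7k_0$, we obtain (iii).

If $y_v\leq\frac12$, then $y_va'(v,u)=2\pi(v,u)\lambda(u)$. If $y_v>\frac12$, then $a'(v,u)\leq4\pi(v,u)\lambda(u)$. So the choice of the $x_v$ also gives
$$\sum_{v\in Z}a'(v,u)\leq4\lambda(u)P(u)+4\leq4\tau+4$$
for every $u$. Now (iv) follows from Lemma~\ref{LemRound}, applied with weights $a'$ to the arcs leaving $Z$, viewed as a bipartite graph between $Z$ and a copy of $V$. $\Box$
\end{pf}

We now assign a block to each vertex of $X$, together with $b$ arcs to carry it.

\begin{claim}\label{ClStars}
There are a partition $X=X_1\cup\dots\cup X_k$ and sets $E_1,\ldots,E_k$, where $E_j$ consists of exactly $b$ arcs leaving each vertex of $X_j$, such that for every $j$:
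\begin{enumerate}[(i)]
\item a vertex $v\in X_j$ with $\ell(v)\leq7$ has no neighbour in $X_j$;
\item no arc of $E_j$ enters $X_j$;
\item at most $d_{I_j}(u)$ arcs of $E_j$ enter any $u\in B$, and at most $\varepsilon\delta+5$ enter any $u\in L$.
\end{enumerate}
\end{claim}

\begin{pf}
Let $Y_1=\{v\in X:\ell(v)\geq8\}$ and $Y_2=X\setminus Y_1$. For $i=1,2$ put $T_i(u)=\sum_{v\in Y_i}a(v,u)$ and
$$s_i(u)=\begin{cases}1+T_i(u)/k_0&\text{if }u\in B,\\ 2\,(1+T_i(u)/k_0)&\text{if }u\in L.\end{cases}$$
Let $\eta_1=2$ and $\eta_2=0$. To each pair of distinct vertices $v,v'\in Y_i$ assign the cost
$$c(v,v')=\sum_u\frac{a(v,u)\,a(v',u)}{s_i(u)}+\eta_i\big(a(v,v')+a(v',v)\big).$$
First distribute $Y_1$ among $X_1,\ldots,X_k$ so as to minimize the total cost of the pairs lying in a common class. Then distribute $Y_2$ so as to minimize the corresponding total for $Y_2$, subject to (i). Condition (i) can be met greedily because $k\geq8$.

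At either stage, a single vertex may be placed in any of at least $k-7=k_0$ classes while the others stay fixed. By minimality, every $v\in Y_i\cap X_j$ therefore satisfies
\begin{equation}\label{EqCost}
\begin{split}
\sum_{v'\in(Y_i\cap X_j)\setminus\{v\}}c(v,v')&\leq\frac1{k_0}\sum_{v'\in Y_i\setminus\{v\}}c(v,v')\\
&\leq\sum_ua(v,u)\frac{T_i(u)/k_0}{s_i(u)}+\frac{\eta_i(A_v+T(v))}{k_0},
\end{split}
\end{equation}
where $A_v=\sum_{u\in L}a(v,u)$. The last term is at most $A_v/2$. This is trivial for $i=2$. For $i=1$ it holds because $2A_v/k_0\leq A_v/4$ and, by Claim~\ref{ClReserve}(ii), $2T(v)/k_0\leq\ell(v)/k_0\leq A_v/4$.

Fix $j$ and let $t_i(u)=\sum_{v\in Y_i\cap X_j}a(v,u)$. For $v\in Y_i\cap X_j$ define
$$z(v,u)=\begin{cases}a(v,u)\max\Big\{0,\;2-\dfrac{t_i(u)}{s_i(u)}\Big\}&\text{if }u\notin X_j,\\[1mm] 0&\text{if }u\in X_j.\end{cases}$$
Then $0\leq z(v,u)\leq1$. Since $t(2-t/s)\leq s$ for all $t$ and all $s>0$, every vertex $u$ satisfies
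\begin{equation}\label{EqIn}
\sum_{v\in X_j}z(v,u)\leq s_1(u)+s_2(u),
\end{equation}
however unevenly its neighbours are distributed among the classes.

On the other hand, let $v\in Y_i\cap X_j$. If $u\in X_j$ and $a(v,u)>0$, then $u,v\in Y_1$ by (i). Using this, then (\ref{EqCost}) and $a(v,u)\leq1$, we get
\begin{align*}
\sum_uz(v,u)&\geq2b-\sum_ua(v,u)\frac{t_i(u)}{s_i(u)}-2\sum_{u\in X_j}a(v,u)\\
&\geq2b-\sum_u\frac{a(v,u)^2}{s_i(u)}-\sum_{v'\in(Y_i\cap X_j)\setminus\{v\}}c(v,v')\\
&\geq2b-\sum_ua(v,u)\frac{1+T_i(u)/k_0}{s_i(u)}-\frac{A_v}2\\
&=2b-\Big(b-\frac{A_v}2\Big)-\frac{A_v}2=b.
\end{align*}

For each $v\in X_j$, scale the numbers $z(v,u)$ down so that they sum to exactly $b$. Apply Lemma~\ref{LemRound} to the arcs with positive $z$, viewed as a bipartite graph between $X_j$ and a copy of $V$. We obtain a set $E_j$ which has $b$ arcs leaving each vertex of $X_j$ and satisfies (ii).

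By (\ref{EqIn}), at most $s_1(u)+s_2(u)+1$ arcs of $E_j$ enter a vertex $u$, and none do if $T(u)=0$. For $u\in B$ with $T(u)>0$, Claim~\ref{ClReserve}(iii) and (\ref{EqI}) bound this number by
$$T(u)/k_0+3\leq\rho\ell(u)-4\leq d_{I_j}(u).$$
For $u\in L$ we have $T(u)\leq\varepsilon\Delta/2$, so the number is at most $2T(u)/k_0+5\leq\varepsilon\delta+5$. $\Box$
\end{pf}

If a block is to cost only one extra colour, the vertices of $B$ must use all the room that $J_j$ gave them. We arrange this by an exchange argument of Mendelsohn--Dulmage type~\cite{MD}.

\begin{claim}\label{ClBlocks}
There are edge-disjoint subgraphs $G_1,\ldots,G_k$ of $G$, containing no witness and no arc leaving $Z$, such that for every $j$:
\begin{enumerate}[(i)]
\item the vertices of $X_j$ have degree $b$ in $G_j$ and are pairwise non-adjacent in $G_j$;
\item all other vertices have degree at most $b-1$ in $G_j$;
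\item for $u\in B$, the degree $d_{G_j}(u)$ equals the number of real edges of $J_j$ at $u$.
\end{enumerate}
\end{claim}

\begin{pf}
Fix $j$ and start with $F=E_j$, so that $d_F(u)\leq d_{I_j}(u)$ for all $u\in B$. While this inequality is strict for some $u\in B$, add to $F$ an edge $uv\in I_j\setminus F$. If $v\in X_j$, also delete an edge of $F\setminus I_j$ at $v$; one exists because $d_{I_j}(v)<b$ by (\ref{EqI}). Each step preserves the inequalities on $B$ and the degrees on $X_j$, and increases $|F\cap I_j|$. So the process ends, with $d_F(u)=d_{I_j}(u)$ for all $u\in B$.

Let $G_j$ consist of $F$ and the edges of $J_j$ with both ends in $B$. Then (i) and (iii) hold, and (iii) gives (ii) for the vertices of $B$. Since $F\subseteq E_j\cup I_j$, a vertex of $L\setminus X_j$ has degree at most $2\varepsilon\delta+9\leq b-1$. Finally, each edge of $G_j$ lies in $J_j$ or is an arc leaving $X_j$, which gives the remaining assertions. $\Box$
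\end{pf}

We now colour $G$ in four stages.

\medskip
\emph{Blocks.} By Theorem~\ref{ThVizing} and Claim~\ref{ClBlocks}, each $G_j$ can be coloured properly with its own block of $b$ colours. The vertices which see the whole $j$-th block are exactly those of $X_j$.

\medskip
\emph{Pairs.} The vertices of $Z$ receive blocks of size two, a device already used in~\cite{KP}. Each $v\in Z$ forms a triple with the heads of its two arcs from Claim~\ref{ClReserve}(iv). A triple meets at most $3(4\tau+5)$ others. Label the vertices of $Z$ greedily, those with $\ell(v)\geq8$ first, so that vertices with intersecting triples get different labels, and every $v$ with $\ell(v)\leq7$ gets a label different from those of its neighbours in $Z$. At most $12\tau+23$ labels are needed. Give each label two new colours, and put them on the two chosen arcs of every vertex with that label. The colouring remains proper, and the vertices which see both colours of a label are exactly those carrying it.

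\medskip
\emph{The remaining edges meeting $B$.} Let $R$ be the graph formed by these edges, and let $N=2D-2rk=2D(1-\theta)$, so that $\Delta/2\leq N\leq\Delta$. By Claim~\ref{ClBlocks}(iii), $d_R(u)$ is at most the number of real edges at $u$ outside $J$, hence at most $N$, for every $u\in B$. The vertices of $L$ have degree at most $\varepsilon\Delta\leq N$. For $u\in B$, Lemma~\ref{LemSplit} shows that at most $\theta d(u)+4$ real edges at $u$ lie in $J$, so
$$d_R(u)\geq(1-\theta)\,d(u)-4-(4\tau+5)\geq\frac\varepsilon2N.$$
Apply Theorem~\ref{ThLarge} with $\varepsilon/2$ and $Q=G[B]$. It colours $R$ with $N+C_{\varepsilon/2}$ new colours, so that each of any two adjacent vertices of $B$ sees a colour missed by the other.

\medskip
\emph{The remaining edges of $G[L]$.} These include all witnesses. Let $v\in L$ have $\ell(v)\geq8$. It has $p=\lfloor\ell(v)/4\rfloor\geq2$ witnesses and at most $6p$ neighbours in $L$. To each such neighbour $u$ we assign a witness $e(v,u)\neq vu$ of $v$, using no witness more than six times. For this, order the witnesses cyclically, assign to the other end of each witness the next one, and distribute the remaining neighbours evenly. Note that $e(v,u)$ is not incident with $u$.

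Say that two edges \emph{conflict} if they are adjacent, or if one of them is some $e(v,u)$ and the other is incident with $u$. An uncoloured edge $xy$ conflicts with at most $2\varepsilon\Delta$ adjacent edges, with at most $6\varepsilon\Delta$ edges through being a witness, and with at most $2\varepsilon\Delta$ witnesses of the form $e(v,x)$ or $e(v,y)$. As $10\varepsilon\Delta<N$, we can colour the remaining edges greedily with the colours of the previous stage, giving each a colour different from those of all edges conflicting with it. This does not change the palettes on $B$.

\medskip
We have obtained a proper edge colouring of $G$. Let $v$ and $u$ be adjacent; we check that $S(v)\not\subseteq S(u)$. If $v,u\in B$, this was ensured in the third stage. If $v\in B$ and $u\in L$, it holds because $d(v)>d(u)$. If $v\in L$, then $v$ sees a whole block or both colours of a label. So we are done unless $u$ lies in the same class $X_j$ as $v$, or carries the same label. In that case $u\in L$, and $\ell(v)\geq8$ by Claim~\ref{ClStars}(i) or by the choice of labels. The colour of $e(v,u)$ then belongs to $S(v)\setminus S(u)$.

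The colouring is thus inclusion-free, and the number of colours is at most
\begin{align*}
kb+2(12\tau+23)+N+C_{\varepsilon/2}&=2D+k+24\tau+46+C_{\varepsilon/2}\\
&\leq\Delta+\frac{\Delta}{\delta-110}+24\tau+55+C_{\varepsilon/2}\\
&=\Big(1+\frac1{\delta-1}\Big)\Delta+O\Big(1+\frac\Delta{\delta^2}\Big),
\end{align*}
with an absolute implied constant. $\Box$

\end{document}
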